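\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\A{\mathcal A}
\def\HH{\mathcal H}
\def\EE{\mathcal E}

\title[Cut times in the $N$--body problem]{Cut times and close encounters of action minimizers in the $N$--body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor, for how long an arbitrary solution of the $N$--body problem minimizes the action. A Newtonian motion minimizes on $[t-T,t+T]$ until $T\int_{t-T}^{t+T}\sum r_{ij}^{-3}$ becomes of order one. The main step is a quantitative form of Marchal's theorem which is uniform in the endpoints and in the energy. It holds for all masses, in every dimension $d\ge 2$ and for every potential $r^{-\alpha}$ with $0<\alpha<2$. We deduce lower bounds of optimal order on the mutual distances, an interior H\"older estimate for the velocities with the optimal exponent, and a global form of Mather's Lipschitz estimate.
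\end{abstract}

\maketitle

\section{Introduction}

Much of the variational theory of the $N$--body problem rests on a theorem of Marchal \cite{Marchal}, whose proof was completed by Chenciner \cite{Chenciner} and by Ferrario and Terracini \cite{FT}: a path of least action between two configurations has no collision at intermediate times. The theorem and its variants are used to construct periodic orbits \cite{Chenciner,FT}, calibrating curves for the Hamilton--Jacobi equation \cite{Maderna,MV} and motions with prescribed final behavior \cite{MV,PT}. Being qualitative, it leaves two questions unanswered. How close to a collision can a minimizer come, if nothing is assumed on its endpoints? And for how long does a given solution of Newton's equations remain a minimizer? At nonnegative energy, the free time version of the second question asks for the cut locus of the Jacobi--Maupertuis metric. We answer both questions up to multiplicative constants.

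Consider $N\ge2$ masses $m_i>0$ at positions $x_i\in\R^d$, $d\ge2$. Let $r_{ij}=|x_i-x_j|$ and fix $\alpha\in(0,2)$, the Newtonian case being $\alpha=1$. The action of a path on a compact interval $J$ is
\begin{equation}\label{eq:action}
\A_J(x)=\int_J\Bigl(\frac12\sum_i m_i|\dot x_i|^2+\sum_{i<j}\frac{m_im_j}{r_{ij}^{\alpha}}\Bigr)dt .
\end{equation}
We measure the tidal forces along the path by
\begin{equation}\label{eq:tidal}
\Theta(x)=\alpha\sum_{i<j}\frac{m_i+m_j}{r_{ij}^{\alpha+2}},
\qquad
\HH_J(x)=\sup_{\varphi\in H^1_0(J)\setminus\{0\}}
\frac{\int_J\Theta(x)\varphi^2\,dt}{\int_J\dot\varphi^2\,dt}.
\end{equation}
We prove that there is a constant $C$, depending only on $N$, $d$, $\alpha$ and the masses, such that for every solution $x$ of the equations of motion
\begin{equation}\label{eq:main}
\HH_J(x)\le1\quad\Longrightarrow\quad x\text{ minimizes }\A_J\text{ with fixed ends}
\quad\Longrightarrow\quad\HH_J(x)\le C .
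\end{equation}
The first implication comes from a short convexity argument. The second one is the main result. Let $\tau_{\rm cut}$ be the supremum of the $T$ for which $x$ minimizes on $[t-T,t+T]$, and let $\tau_{\rm tid}$ be the supremum of the $T$ for which $T\int_{t-T}^{t+T}\Theta(x)\le2$. We obtain (Theorem \ref{th:main})
\[
\tau_{\rm tid}\le\tau_{\rm cut}\le C\,\tau_{\rm tid}.
\]
If the energy is nonnegative, the same bounds hold for minimality in the Jacobi--Maupertuis metric.

Here are three consequences, written for $\alpha=1$. Let $x$ be a minimizer on $[-T,T]$ with energy $h$, and set $h_+=\max\{h,0\}$. Then (Theorem \ref{th:pointwise})
\begin{equation}\label{eq:intro-dist}
r_{ij}(0)\ge c\,\min\bigl\{T^{2/3},\;T^{1/2}h_+^{-1/4}\bigr\}
\end{equation}
and
\begin{equation}\label{eq:intro-holder}
|\dot x_i(s)-\dot x_i(s')|\le C\,T^{-2/3}|s-s'|^{1/3}
\qquad\text{for }|s|,|s'|\le T/4 .
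\end{equation}
Moreover, the velocities of two minimizers calibrated by the same subsolution of the Hamilton--Jacobi equation differ at time $0$ by at most $C/T$ times the distance between their positions (Theorem \ref{th:graph}). This is Mather's estimate \cite{Mather}, with a constant that degenerates neither near collisions nor at high speed. The examples of Proposition \ref{pr:example} show that the exponents in \eqref{eq:intro-dist} and \eqref{eq:intro-holder} are optimal for every $N$ and all masses.

When $\alpha<d-2$, the potential is strictly superharmonic, and the second implication in \eqref{eq:main} follows from Marchal's theorem by taking the trace of the second variation. This leaves out the Newtonian problem both in space and in the plane. The planar case is the more delicate one, and there no infinitesimal argument can succeed. Indeed, the Jacobi--Maupertuis metric of the planar Kepler problem has negative curvature at positive energy. A hyperbola therefore has nonnegative second variation on every interval $J$, although $\HH_J$ is unbounded as $J$ grows.

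Let us compare our results with what was known. The proofs in \cite{Chenciner,FT} isolate a collision and blow it up; see \cite{Montgomery} for a geometric account and \cite{ChenYu} for the restricted problem. Combined with compactness, they bound the mutual distances from below when the endpoints stay in a bounded set, but they give no rate as the endpoints diverge. Burgos and Maderna \cite{BM} showed that along a Newtonian geodesic ray each distance eventually grows like $t^{2/3}$ or like $t$, with constants depending on the ray. The absence of free time minimizers defined on all of $\R$ was proved at zero energy by da Luz and Maderna \cite{dLM}, and it is the subject of the recent work of Assouline and Mazzucchelli \cite{AM}. A statement of that kind follows from \eqref{eq:main} by letting $J$ exhaust $\R$, and we claim no priority for it. Our contribution is the uniform estimate on finite intervals, for which we know of no earlier version when $N\ge3$.

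We keep Marchal's idea of comparing a minimizer with a probability measure on paths. In the plane an isotropic average increases $r^{-\alpha}$ at large distances, so we also average over the size of the perturbation, with a power weight. This exploits the classical fact, due to M.~Riesz, that $r^{-\alpha}$ is superharmonic for a fractional Laplacian of low order (cf.\ \cite{Landkof}). It gives a first bound on the distances, and in particular Marchal's theorem, which we do not assume. The bound shows that a close encounter is necessarily fast. We then reach the optimal exponent by treating the fast encounters one at a time, in decreasing order of their minimal distance. No compactness argument is used and all constants are effective. We do not find the best value of $C$, and we do not treat strong forces $\alpha\ge2$.

Section \ref{sec2} fixes the notation, and Section \ref{sec3} collects the properties of Gaussian averages that we need. Section \ref{sec4} contains the first estimates on minimizers. The sufficient condition in \eqref{eq:main} and the examples are in Section \ref{sec5}. Fast encounters are studied in Section \ref{sec6}, and the main theorems are stated and proved in Section \ref{sec7}.

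\section{Notation}\label{sec2}

The data $N\ge2$, $d\ge2$, $\alpha\in(0,2)$ and $m_1,\dots,m_N>0$ are fixed. A \emph{constant} is a positive number which depends only on these data. The constants $c$ and $C$ may change from line to line. All intervals have positive length.

\medskip\noindent
{\bf Configurations and pairs.} We endow $X=(\R^d)^N$ with the inner product $\langle x,y\rangle=\sum_i m_i\,x_i\cdot y_i$ and its norm $\|\cdot\|$. Gradients refer to this inner product. Let $\EE$ be the set of pairs $e=(i,j)$ with $i<j$, and write
\[
x_e=x_i-x_j,\qquad r_e=|x_e|,\qquad \omega_e=m_im_j,\qquad
U(x)=\sum_{e\in\EE}\omega_e r_e^{-\alpha}\in(0,\infty].
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:pair}
\omega_e|z_e|^2\le(m_i+m_j)\|z\|^2\qquad\forall z\in X .
\end{equation}

\medskip\noindent
{\bf Motions and minimizers.} A \emph{motion} is a collision--free solution of $\ddot x=\nabla U(x)$. Its energy is $h=\frac12\|\dot x\|^2-U(x)$. A path $x\in H^1(J;X)$ is a \emph{minimizer} on the compact interval $J$ if $\A_J(x)\le\A_J(y)$ for every $y\in H^1(J;X)$ with the same endpoints. Collisions are allowed in this definition. We denote by $v_I$ the mean of $\dot x$ over an interval $I\subset J$, and by $\delta_J(t)$ the distance from $t\in J$ to the endpoints of $J$.

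\medskip\noindent
{\bf Free time minimizers.} A motion of energy $h\ge0$ is a \emph{free time minimizer} on $J$ if
\[
\A_J(x)+h|J|\le\A_{J'}(y)+h|J'|
\]
for every compact interval $J'$ and every $y\in H^1(J';X)$ with the same endpoints as $x$. These motions are the length minimizing geodesics of the Jacobi--Maupertuis metric $2(h+U)\langle\cdot,\cdot\rangle$ (cf.\ \cite{BM,MV}). They are in particular minimizers.

\medskip\noindent
{\bf Cut times and tidal time.} Let $x$ be a motion on an open interval $I$ and let $t\in I$. Among the $T>0$ such that $[t-T,t+T]\subset I$, we let $\tau_{\rm cut}(t)$ be the supremum of those for which $x$ is a minimizer on $[t-T,t+T]$. If $h\ge0$, we define $\tau_{\rm free}(t)$ in the same way, with free time minimizers. We let $\tau_{\rm tid}(t)$ be the supremum of those for which
\begin{equation}\label{eq:tid}
T\int_{t-T}^{t+T}\Theta(x)\,ds\le2 .
\end{equation}

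\medskip\noindent
{\bf Exponents and scaling.} We set
\[
\kappa=\frac{2}{2+\alpha},\qquad q=\frac{6+\alpha}{4},\qquad p=q-\alpha .
\]
Then
\begin{equation}\label{eq:exponents}
\tfrac12<\kappa<1,\qquad \alpha\kappa=2-2\kappa<1,\qquad 1<\frac1\kappa<q<2\le d,\qquad 0<p<2 .
\end{equation}
Replacing $x(t)$ by $\lambda^{-\kappa}x(t_0+\lambda t)$ multiplies the action by $\lambda^{1-2\kappa}$. This \emph{scaling} preserves motions, minimizers, the number $\HH_J(x)$ and the left hand side of \eqref{eq:tid}.

\medskip\noindent
{\bf Gaussian averages.} Let $G$ be a standard Gaussian vector in $\R^d$. Let $\xi=(\xi_1,\dots,\xi_N)$, where the $\xi_i$ are independent copies of $G/\sqrt2$. Each $\xi_e$ then has the law of $G$. Given any unit vector $u\in\R^d$, we define
\[
g(\sigma)=\E|u+\sigma G|^{-\alpha}-1,\qquad
\Psi(s)=-\int_s^\infty g(\sigma)\,\sigma^{-1-p}\,d\sigma\qquad(\sigma,s\ge0).
\]

\section{Preliminaries}\label{sec3}

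This section concerns only the function $|z|^{-\alpha}$ on $\R^d$.

\begin{lemma}\label{le:gauss}
Let $z,w\in\R^d$ and $\sigma>0$.
\begin{enumerate}
\item[(i)] We have $\E|z+\sigma G|^{-\alpha}\le C\sigma^{-\alpha}$.
\item[(ii)] If $z\ne0$ and $|w|\le\sigma$, then
\[
\Bigl|\E|z+w+\sigma G|^{-\alpha}-|z|^{-\alpha}+\alpha|z|^{-\alpha-2}z\cdot w\Bigr|
\le C\sigma^2|z|^{-\alpha-2}.
\]
\end{enumerate}
In particular $|g(\sigma)|\le C\min\{\sigma^2,1\}$, and $\Psi$ is well defined and continuous on $[0,\infty)$.
\end{lemma}

\begin{proof}
(i) By homogeneity we may take $\sigma=1$. The density of $G$ is at most $1$, so the expectation is at most $1+\int_{|y|<1}|y|^{-\alpha}dy$. This is finite since $\alpha<d$.

(ii) We may take $|z|=1$. Set $R(y)=|z+y|^{-\alpha}-1+\alpha z\cdot y$ and $Y=w+\sigma G$. It suffices to show that $\E|R(Y)|\le C\sigma^2$. Outside the ball $B=\{y:|z+y|<1/2\}$ we have $|R(y)|\le C|y|^2$, and $\E|Y|^2\le C\sigma^2$. On $B$ the function $R$ is integrable, so it remains to bound the density of $Y$ on $B$ by $C\sigma^2$. This is clear if $\sigma\ge1/4$. If $\sigma<1/4$, then $|y-w|\ge1/4$ on $B$, and the density is at most $\sigma^{-d}\exp(-1/(32\sigma^2))\le C\sigma^2$.
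\end{proof}

The function $g$ is positive near $0$ when $\alpha>d-2$. The next lemma shows that its weighted tails are nevertheless all negative.

\begin{lemma}\label{le:psi}
The following hold.
\begin{enumerate}
\item[(i)] $\Psi(s)>0$ for every $s\ge0$.
\item[(ii)] $\Psi(s)\le s^{-p}/p$ and $|\Psi(s)-\Psi(0)|\le Cs^{2-p}$ for every $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\nu>0$ let $\chi_\nu(\tau)=(1-\tau)^{\nu-1}$ if $0\le\tau<1$, and $\chi_\nu(\tau)=0$ if $\tau\ge1$. We start from the identities
\[
|y|^{-\alpha}=\frac1{\Gamma(\alpha/2)}\int_0^\infty e^{-\lambda|y|^2}\lambda^{\alpha/2-1}d\lambda,
\qquad
\E e^{-\lambda|u+\sigma G|^2}=\frac{e^{-\lambda/(1+2\lambda\sigma^2)}}{(1+2\lambda\sigma^2)^{d/2}} .
\]
The substitution $\theta=\lambda/(1+2\lambda\sigma^2)$ gives, with $\nu=(d-\alpha)/2$,
\[
g(\sigma)=\frac1{\Gamma(\alpha/2)}\int_0^\infty e^{-\theta}\theta^{\alpha/2-1}
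\bigl(\chi_\nu(2\theta\sigma^2)-1\bigr)d\theta .
\]
The integral
\[
I_\nu(a)=\int_a^\infty\bigl(1-\chi_\nu(\tau)\bigr)\tau^{-1-p/2}d\tau
\]
converges absolutely for every $a\ge0$, because $0<p<2$ and $\nu>0$. By Fubini's theorem,
\begin{equation}\label{eq:psi}
\Psi(s)=\frac{2^{p/2-1}}{\Gamma(\alpha/2)}\int_0^\infty e^{-\theta}\theta^{q/2-1}I_\nu(2\theta s^2)\,d\theta .
\end{equation}
On $(0,1)$, the function $\chi_{p/2}(\tau)\tau^{-1-p/2}$ is the derivative of $-\frac2p\bigl((1-\tau)/\tau\bigr)^{p/2}$. Hence
\[
I_{p/2}(a)=\frac2p\,a^{-p/2}\bigl(1-(1-a)_+^{p/2}\bigr)>0\quad\text{for }a>0,
\qquad I_{p/2}(0)=0 .
\]
Since $q<d$ we have $\nu>p/2$, and so $\chi_\nu<\chi_{p/2}$ on $(0,1)$. Therefore $I_\nu(a)>0$ for all $a\ge0$, and (i) follows from \eqref{eq:psi}.

(ii) The two bounds follow from $g\ge-1$ and from $|g(\sigma)|\le C\sigma^2$, respectively.
\end{proof}

\section{Minimizers}\label{sec4}

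In this section minimizers are not assumed to be free of collisions. We first show that they stay close to a uniform motion. Related upper bounds on the least action are due to Maderna \cite{Maderna}, and a random competitor is used in \cite{AM} to bound the Jacobi--Maupertuis distance. The passage from (i) to (ii) below is Campanato's dyadic argument.

\begin{lemma}\label{le:campanato}
Let $x$ be a minimizer on $J$. Then $\A_J(x)<\infty$, and $x$ is a minimizer on every compact interval $I\subset J$. Moreover,
\begin{enumerate}
\item[(i)] $\displaystyle\int_I\Bigl(\frac12\|\dot x-v_I\|^2+U(x)\Bigr)dt\le C|I|^{2\kappa-1}$;
\item[(ii)] $\|x(t)-x(s)-(t-s)v_J\|\le C|t-s|^\kappa$ for all $s,t\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose first that $I=J$. By scaling, we may take $J=[0,1]$. Let $\varphi(t)=\min\{t,1-t\}^\kappa$. By \eqref{eq:exponents}, both $\dot\varphi^2$ and $\varphi^{-\alpha}$ are integrable. The random path $y(t)=x(0)+tv_J+\varphi(t)\xi$ has the endpoints of $x$, so Lemma \ref{le:gauss} (i) gives
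\[
\A_J(x)\le\E\A_J(y)\le\tfrac12\|v_J\|^2+C .
\]
Since $\int_J\|\dot x\|^2=\|v_J\|^2+\int_J\|\dot x-v_J\|^2$, this is (i) for $I=J$. The action of $x$ being finite, its restrictions are minimizers, and (i) follows for every $I$.

(ii) If $I\subset I'\subset J$ and $|I'|\le2|I|$, then by (i)
\[
\|v_I-v_{I'}\|^2\le\frac1{|I|}\int_{I'}\|\dot x-v_{I'}\|^2dt\le C|I|^{2\kappa-2}.
\]
We join $I=[s,t]$ to $J$ by nested intervals of lengths $\min\{2^k|I|,|J|\}$. Summing a geometric series, we obtain $\|v_I-v_J\|\le C|I|^{\kappa-1}$, which is (ii).
\end{proof}

\begin{lemma}\label{le:average}
Let $x$ be a minimizer on $J$ and let $\varphi\in H^1_0(J)$ be nonnegative. Then $\varphi^pr_e^{-q}$ is integrable for every $e\in\EE$, and for every $S>0$
\begin{equation}\label{eq:average}
\sum_{e\in\EE}\omega_e\int_J\frac{\varphi^p}{r_e^q}
\Bigl[\Psi(0)-\Psi\Bigl(\frac{S\varphi}{r_e}\Bigr)\Bigr]dt
\le CS^{2-p}\int_J\dot\varphi^2dt .
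\end{equation}
\end{lemma}

\begin{proof}
Each $r_e^{-\alpha}$ is integrable, and in particular $r_e>0$ almost everywhere. For $\sigma>0$, minimality gives
\[
0\le\E\A_J(x+\sigma\varphi\xi)-\A_J(x)
=\frac{\sigma^2}2\,\E\|\xi\|^2\int_J\dot\varphi^2dt
+\sum_e\omega_e\int_Jr_e^{-\alpha}g\Bigl(\frac{\sigma\varphi}{r_e}\Bigr)dt .
\]
We multiply by $\sigma^{-1-p}$ and integrate over $\varepsilon<\sigma<S$. Fubini's theorem applies since $g$ is bounded, and it yields
\[
\sum_e\omega_e\int_J\frac{\varphi^p}{r_e^q}\Psi\Bigl(\frac{\varepsilon\varphi}{r_e}\Bigr)dt
\le\sum_e\omega_e\int_J\frac{\varphi^p}{r_e^q}\Psi\Bigl(\frac{S\varphi}{r_e}\Bigr)dt
+CS^{2-p}\int_J\dot\varphi^2dt .
\]
Both sums are finite. Indeed, by Lemma \ref{le:psi} (ii), for every $s>0$
\begin{equation}\label{eq:tail}
\sum_e\omega_e\frac{\varphi^p}{r_e^q}\Psi\Bigl(\frac{s\varphi}{r_e}\Bigr)\le\frac{s^{-p}}p\,U(x).
\end{equation}
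As $\Psi$ is positive and continuous on $[0,\infty)$, we may let $\varepsilon\to0$ by Fatou's lemma. Since $\Psi(0)>0$, this proves both assertions.
\end{proof}

For a minimizer on $[-4,4]$, we denote by
\[
V_e=\tfrac18\,|x_e(4)-x_e(-4)|
\]
the norm of the mean relative velocity of the pair $e$. By Lemma \ref{le:campanato} (ii) and \eqref{eq:pair},
\begin{equation}\label{eq:linear}
\Bigl|\,|x_e(t)-x_e(s)|-V_e|t-s|\,\Bigr|\le C|t-s|^\kappa\qquad\forall s,t\in[-4,4].
\end{equation}

\begin{proposition}\label{pr:first}
If $x$ is a minimizer on $[-4,4]$, then
\[
r_e(t_0)\ge c\,(1+V_e)^{-\kappa/(1-\kappa)}\qquad\forall t_0\in[-2,2],\quad\forall e\in\EE .
\]
\end{proposition}

\begin{proof}
For any minimizer on $[-2,2]$, we apply Lemma \ref{le:average} with $S=1$ and $\varphi(t)=\min\{1,2-|t|\}$. Together with \eqref{eq:tail} and Lemma \ref{le:campanato} (i), this gives $\int_{-1}^1r_e^{-q}dt\le C$. By scaling, the minimizer $x$ satisfies
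\begin{equation}\label{eq:q}
\int_{t_0-\tau}^{t_0+\tau}r_e^{-q}dt\le C\tau^{1-\kappa q}\qquad\forall\tau\in(0,1].
\end{equation}
We choose $\tau=(1+V_e)^{-1/(1-\kappa)}$, so that $V_es\le s^\kappa$ for $0\le s\le\tau$. Let $0<\theta\le1$. By \eqref{eq:linear} we have $r_e\le r_e(t_0)+C(\theta\tau)^\kappa$ on $[t_0,t_0+\theta\tau]$. Inserting this in \eqref{eq:q}, we obtain
\[
r_e(t_0)+C\theta^\kappa\tau^\kappa\ge c\,\theta^{1/q}\tau^\kappa .
\]
Since $1/q<\kappa$, taking for $\theta$ a small constant gives $r_e(t_0)\ge c\tau^\kappa$.
\end{proof}

\begin{remark}\label{re:marchal}
By scaling, Proposition \ref{pr:first} applies around every interior time. We thus recover the theorem of \cite{Marchal,Chenciner,FT}: a minimizer on $J$ has no collision in the interior of $J$. By the Euler--Lagrange equations it is a motion there, and so it has a well defined energy.
\end{remark}

\section{Duality and a sufficient condition}\label{sec5}

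The potential is a convex function of the squared distances $r_e^2$. Replacing it by its tangent along a motion gives a quadratic lower bound for the action of every competitor. This convexity was used in \cite{BT,CF} to prove that certain relative equilibria are minimizers.

\begin{proposition}\label{pr:sufficient}
Let $x$ be a motion on a compact interval $J$, and assume $\HH_J(x)\le1$.
\begin{enumerate}
\item[(i)] The motion $x$ is a minimizer on $J$. If $\HH_J(x)<1$, it is the only one with its endpoints.
\item[(ii)] If its energy $h$ is nonnegative, $x$ is a free time minimizer on $J$.
\end{enumerate}
The assumption holds if $J=[t-T,t+T]$ and \eqref{eq:tid} is satisfied.
\end{proposition}

\begin{proof}
Write $K(y)=\frac12\int_J\|\dot y\|^2dt$. Let $y=x+\zeta$ have finite action, with $\zeta\in H^1_0(J;X)$. We keep the notation $r_e=|x_e|$ and set
\[
s_e=\frac{|y_e|^2}{r_e^2},\qquad
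B=\frac\alpha2\int_J\sum_e\omega_er_e^{-\alpha}(s_e-1)\,dt .
\]
By \eqref{eq:pair} and \eqref{eq:tidal},
\begin{equation}\label{eq:tangent}
\begin{split}
\frac\alpha2\sum_e\omega_er_e^{-\alpha}(s_e-1)
&=\frac\alpha2\sum_e\omega_er_e^{-\alpha-2}\bigl(2x_e\cdot\zeta_e+|\zeta_e|^2\bigr)\\
&\le-\langle\nabla U(x),\zeta\rangle+\frac12\Theta(x)\|\zeta\|^2 .
\end{split}
\end{equation}
We use $\ddot x=\nabla U(x)$, integrate by parts, and apply the definition of $\HH_J(x)$ to the coordinates of $\zeta$ in an orthonormal basis. This gives
\begin{equation}\label{eq:B}
B\le\int_J\langle\dot x,\dot\zeta\rangle dt+\HH_J(x)K(\zeta)
=K(y)-K(x)-\bigl(1-\HH_J(x)\bigr)K(\zeta).
\end{equation}

(i) Since $s^{-\alpha/2}\ge1-\frac\alpha2(s-1)$, we have $\int_JU(y)\ge\int_JU(x)-B$. By \eqref{eq:B},
\[
\A_J(y)-\A_J(x)\ge\bigl(1-\HH_J(x)\bigr)K(\zeta),
\]
which proves (i).

(ii) Write $\Pi(y)=\int_J(h+U(y))dt$. By conservation of energy, $K(x)=\Pi(x)=:\Pi_0>0$. Consider the probability measure on $J\times(\EE\cup\{0\})$ which has density $\omega_er_e^{-\alpha}/\Pi_0$ on $J\times\{e\}$ and density $h/\Pi_0$ on $J\times\{0\}$. If we set $s_0=1$, the mean of $s$ is $1+2B/(\alpha\Pi_0)$. It is positive, because $s>0$ almost everywhere. We use in turn Jensen's inequality, the bound $0<(1+a)^{\alpha/2}\le1+\alpha a/2$ for $a>-1$, and \eqref{eq:B}:
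\[
\frac{\Pi(y)}{\Pi_0}\ge\Bigl(1+\frac{2B}{\alpha\Pi_0}\Bigr)^{-\alpha/2}
\ge\frac{\Pi_0}{\Pi_0+B}\ge\frac{\Pi_0}{K(y)} .
\]
A competitor $\tilde y$ of finite action on an interval $J'$ of length $\lambda|J|$ is an affine reparametrization of such a $y$. Hence
\[
\A_{J'}(\tilde y)+h|J'|=\lambda^{-1}K(y)+\lambda\Pi(y)\ge2\sqrt{K(y)\Pi(y)}\ge2\Pi_0=\A_J(x)+h|J| .
\]

The last assertion follows from the inequality $\max\varphi^2\le\frac T2\int_J\dot\varphi^2$, valid for $\varphi\in H^1_0(J)$ when $|J|=2T$.
\end{proof}

\begin{remark}\label{re:dual}
Part (i) has a dual form. Let $\lambda\in C^1(J)$ satisfy $\dot\lambda+\lambda^2+\Theta(x)\le0$. By Jacobi's theory, such a function exists when $\HH_J(x)<1$. Fix $t_0\in J$ and set
\[
u(t,y)=\int_{t_0}^t\Bigl(\frac12\|\dot x\|^2+U(x)\Bigr)ds
+\langle\dot x(t),y-x(t)\rangle+\frac{\lambda(t)}2\|y-x(t)\|^2 .
\]
By \eqref{eq:tangent} and convexity, $\partial_tu+\frac12\|\nabla u\|^2-U\le0$ on the whole of $J\times X$, with equality along $x$. Thus $x$ is calibrated by a global subsolution of the Hamilton--Jacobi equation which is quadratic in space.
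\end{remark}

The following examples will show that our estimates cannot be improved.

\begin{proposition}\label{pr:example}
For all large $V$ there is a minimizer $x$ on $[-1,1]$ with the following properties, where $\rho$ is a constant multiple of $V^{-1/(1+\alpha)}$ and $t_V=\rho/V$.
\begin{enumerate}
\item[(i)] Its energy $h$ is positive. For every $e\in\EE$, the numbers $\sqrt h/V$, $|\dot x_e(0)|/V$ and $r_e(0)/\rho$ lie between two constants.
\item[(ii)] We have $\|\dot x(t_V)-\dot x(0)\|\ge c\,t_V^{1/(2+\alpha)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u_0,u_1\in\R^d$ be orthonormal, and define $z^0,z^1\in X$ by $z^0_i=iu_0$ and $z^1_i=iu_1$. Then $|z^0_e+sz^1_e|\ge\sqrt{1+s^2}$. Let $z$ solve
\[
z''=\varepsilon\nabla U(z),\qquad z(0)=z^0,\qquad z'(0)=z^1 .
\]
As long as $|z'_e-z^1_e|\le1/2$ for all $e$, we have $|z_e(s)|\ge\frac12\sqrt{1+s^2}$, and therefore $\|z'-z^1\|\le C\varepsilon$. By continuity, if $\varepsilon$ is small then $z$ is defined on $\R$ and these bounds hold for all $s$.

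If $\varepsilon=\rho^{-\alpha}V^{-2}$, then $x(t)=\rho z(Vt/\rho)$ is a motion, and there is a constant $C_0$ such that $\int_\R\Theta(x)dt\le C_0\rho^{-1-\alpha}/V$. We choose $\rho^{1+\alpha}=C_0/V$, so that $\varepsilon\to0$ as $V\to\infty$. By Proposition \ref{pr:sufficient}, $x$ is a minimizer on $[-1,1]$. Its energy is $V^2\bigl(\frac12\|z^1\|^2-\varepsilon U(z^0)\bigr)$, and (i) follows.

We have $t_V=\rho^{2+\alpha}/C_0$ and
\[
\dot x(t_V)-\dot x(0)=V\varepsilon\int_0^1\nabla U(z)\,ds
=\frac\rho{C_0}\Bigl(\int_0^1\nabla U(z^0+sz^1)\,ds+O(\varepsilon)\Bigr).
\]
The last integral is not zero, since the force on the first body has a positive component along $u_0$. This proves (ii).
\end{proof}

\section{Ingredients for the necessary condition}\label{sec6}

In the whole section $x$ is a minimizer on $[-4,4]$, and
\[
b_e=\min_{[-2,2]}r_e .
\]
This number is positive by Proposition \ref{pr:first}. Our aim is to replace the exponent $\kappa/(1-\kappa)=2/\alpha$ of that proposition by $1/(1+\alpha)$. We begin by measuring the time that a pair spends at each distance.

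\begin{lemma}\label{le:occupation}
Let $\ell=1/(2|\EE|+1)$. There is a constant $\eta\le1$ such that, whenever $b_e<\eta$, we have $V_e\ge1$ and the following hold.
\begin{enumerate}
\item[(i)] For every $s\ge b_e$, the set $\{t\in[-2,2]:r_e(t)\le s\}$ has diameter at most $Cs/V_e$, and
\[
\int_{[-2,2]\cap\{r_e\ge s\}}r_e^{-\alpha-2}dt\le\frac{C}{s^{1+\alpha}V_e}.
\]
\item[(ii)] The set $\{t\in[-2,2]:r_e(t)\le2b_e\}$ has measure at least $cb_e/V_e$.
\item[(iii)] The set $Z_e=\{t\in[-2,2]:r_e(t)\le2\eta\}$ has diameter less than $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{pr:first}, if $\eta$ is small and $b_e<\eta$, then $V_e\ge1$ and
\begin{equation}\label{eq:fast}
V_e^{-\kappa/(1-\kappa)}\le Cb_e .
\end{equation}
The constants in \eqref{eq:fast} and in the proofs of (i) and (ii) do not change when $\eta$ is decreased.

(i) Let $\theta$ be the distance between two points of the set. By \eqref{eq:linear}, Young's inequality and \eqref{eq:fast},
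\[
V_e\theta\le2s+C\theta^\kappa\le2s+\tfrac12V_e\theta+CV_e^{-\kappa/(1-\kappa)}\le\tfrac12V_e\theta+Cs .
\]
This bounds the diameter. The bound on the integral follows by summing over the sets $\{2^ks\le r_e<2^{k+1}s\}$, $k\ge0$.

(ii) Let $t_e\in[-2,2]$ satisfy $r_e(t_e)=b_e$. By \eqref{eq:fast} we have $(b_e/V_e)^\kappa\le Cb_e$. Thus, if $0<\varepsilon\le1$ and $|t-t_e|\le\varepsilon b_e/V_e$, then \eqref{eq:linear} gives $r_e(t)\le(1+\varepsilon+C\varepsilon^\kappa)b_e$. This is at most $2b_e$ when $\varepsilon$ is a small constant. At least half of this interval of times lies in $[-2,2]$.

(iii) By (i) and $V_e\ge1$, the diameter is at most $C\eta$. It suffices to decrease $\eta$.
\end{proof}

We now fix $\eta$, and we call a pair \emph{close} if $b_e<\eta$. We need a cutoff function which does not vary during the encounters of the close pairs. Divide $[1,2]$ into $2|\EE|+1$ closed intervals of length $\ell$. For each close pair, $Z_e$ meets at most two of them. Hence one of these intervals, say $I_+$, meets none of the sets $Z_e$. Choose $I_-\subset[-2,-1]$ in the same way. Let $\varphi$ be the continuous function which equals $1$ between $I_-$ and $I_+$, is affine on $I_\pm$ and vanishes elsewhere. Then
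\[
\varphi=1\text{ on }[-1,1],\qquad \varphi\in H^1_0([-2,2]),\qquad\int_{-2}^2\dot\varphi^2dt=2/\ell .
\]
By Lemma \ref{le:occupation} (iii), for each close pair either $\varphi\equiv0$ on $Z_e$ or $\varphi\equiv1$ on $Z_e$. In the second case we call the pair \emph{active} and we set
\[
Q_e=\frac1{b_e^{1+\alpha}V_e}.
\]
If $e$ is not active, then $r_e\ge\eta$ wherever $\varphi>0$. This and Lemma \ref{le:occupation} (i) give
\begin{equation}\label{eq:pairs}
\int_{-2}^2\varphi^2r_e^{-\alpha-2}dt\le
\begin{cases}CQ_e&\text{if $e$ is active,}\\ C&\text{otherwise.}\end{cases}
\end{equation}
For $e\in\EE$ and $S>0$ we define
\[
D_e(S)=\int_{-2}^2S^{p-2}\,\frac{\varphi^p}{r_e^q}
\Bigl[\Psi(0)-\Psi\Bigl(\frac{S\varphi}{r_e}\Bigr)\Bigr]dt .
\]
With this notation, Lemma \ref{le:average} gives
\begin{equation}\label{eq:budget}
\sum_{e\in\EE}\omega_eD_e(S)\le C\qquad\forall S>0 .
\end{equation}

\begin{lemma}\label{le:gain}
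There is a constant $L$ such that the following hold.
\begin{enumerate}
\item[(i)] For every $S>0$, we have $D_e(S)\ge-CQ_e$ if $e$ is active, and $D_e(S)\ge-C$ otherwise.
\item[(ii)] If $e$ is active and $S\ge Lb_e$, then $D_e(S)\ge c\,(b_e/S)^{2-p}Q_e-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{le:psi} (ii), the integrand of $D_e(S)$ is bounded from below by
\begin{equation}\label{eq:loss}
-CS^{p-2}\frac{\varphi^p}{r_e^q}\Bigl(\frac{S\varphi}{r_e}\Bigr)^{2-p}=-C\varphi^2r_e^{-\alpha-2}.
\end{equation}
We conclude by \eqref{eq:pairs}.

(ii) By Lemma \ref{le:psi}, there is a constant $\Lambda$ such that $\Psi\le\Psi(0)/2$ on $[\Lambda,\infty)$. Assume $S\ge2\Lambda b_e$. We split $[-2,2]$ into three parts.

On $\{\varphi<1\}$ we have $r_e>2\eta$. By \eqref{eq:loss}, this part contributes at least $-C$.

On $\{\varphi=1,\ r_e>S/\Lambda\}$ we use \eqref{eq:loss} and Lemma \ref{le:occupation} (i). This part contributes at least
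\[
-\frac{C}{S^{1+\alpha}V_e}=-C\Bigl(\frac{b_e}S\Bigr)^{1+\alpha}Q_e .
\]

On $\{\varphi=1,\ r_e\le S/\Lambda\}$ the integrand is at least $\frac12\Psi(0)S^{p-2}r_e^{-q}$. This part contains the set of Lemma \ref{le:occupation} (ii), and so it contributes at least
\[
c\,S^{p-2}\,\frac{b_e^{1-q}}{V_e}=c\Bigl(\frac{b_e}S\Bigr)^{2-p}Q_e .
\]

Since $q>1$, we have $1+\alpha>2-p$. Hence half of the third contribution absorbs the second one, as soon as $S/b_e$ exceeds a large constant $L\ge2\Lambda$.
\end{proof}

\begin{proposition}\label{pr:key}
Every minimizer $x$ on $[-4,4]$ satisfies
\[
\int_{-1}^1\Theta(x)\,dt\le C
\qquad\text{and}\qquad
r_e(0)^{1+\alpha}(1+V_e)\ge c\quad\forall e\in\EE .
\]
\end{proposition}

\begin{proof}
List the active pairs, if there are any, as $e_1,\dots,e_n$, in such a way that $b_{e_1}\ge\dots\ge b_{e_n}$. Fix $k$ and take $S=Lb_{e_k}$. Lemma \ref{le:gain} (ii) applies to $e_j$ for every $j\ge k$, and it gives
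\[
D_{e_k}(S)\ge cQ_{e_k}-C,\qquad D_{e_j}(S)\ge-C\quad\text{for }j>k .
\]
To the remaining pairs we apply Lemma \ref{le:gain} (i). Then \eqref{eq:budget} yields
\[
Q_{e_k}\le C\Bigl(1+\sum_{j<k}Q_{e_j}\Bigr).
\]
As $n\le|\EE|$, induction on $k$ shows that $Q_e\le C$ for every active pair. The first assertion now follows from \eqref{eq:pairs}. For the second one, note that $r_e(0)\ge\eta$ if $e$ is not active, while $r_e(0)^{1+\alpha}V_e\ge1/Q_e$ if $e$ is active.
\end{proof}

\section{Characterization of minimizing arcs and interior estimates}\label{sec7}

We can now prove the results announced in the introduction. Recall that the constants depend only on $N$, $d$, $\alpha$ and the masses.

\begin{theorem}\label{th:main}
Let $N\ge2$, $d\ge2$ and $0<\alpha<2$.
\begin{enumerate}
\item[(i)] Every minimizer $x$ on a compact interval $J$ satisfies
\begin{equation}\label{eq:hardy}
\int_{\{\delta_J\ge s\}}\Theta(x)\,dt\le\frac Cs\quad\forall s>0,
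\qquad\text{and}\qquad\HH_J(x)\le C .
\end{equation}
Conversely, every motion on $J$ with $\HH_J(x)\le1$ is a minimizer.
\item[(ii)] For every motion on an open interval $I$ and every $t\in I$,
\[
\tau_{\rm tid}(t)\le\tau_{\rm cut}(t)\le C\,\tau_{\rm tid}(t).
\]
If the energy is nonnegative, we also have $\tau_{\rm tid}(t)\le\tau_{\rm free}(t)\le\tau_{\rm cut}(t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{pr:key} and scaling, a minimizer on $[t-T,t+T]$ satisfies
\begin{equation}\label{eq:local}
\int_{t-T/4}^{t+T/4}\Theta(x)\le\frac CT .
\end{equation}

(i) We may assume $J=[0,2R]$ and $s\le R$. Let $s_k=(5/4)^ks$. For each $k\ge0$ with $s_k\le R$, we apply \eqref{eq:local} with $t=T=s_k$ and obtain $\int_{s_k}^{s_{k+1}}\Theta(x)\le C/s_k$. Summing over $k$ gives $\int_s^R\Theta(x)\le C/s$. The other half of $J$ is treated in the same way. This proves the first bound in \eqref{eq:hardy}.

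It follows that $Y(t)=\int_R^t\Theta(x)$ satisfies $|Y|\le C/\delta_J$. If $\varphi$ is smooth with compact support in $(0,2R)$, then
\[
\int_J\Theta(x)\varphi^2dt=-2\int_JY\varphi\dot\varphi\,dt
\le C\Bigl(\int_J\frac{\varphi^2}{\delta_J^2}dt\Bigr)^{1/2}\Bigl(\int_J\dot\varphi^2dt\Bigr)^{1/2}
\le C\int_J\dot\varphi^2dt ,
\]
by Hardy's inequality $\int_J\varphi^2/\delta_J^2\le4\int_J\dot\varphi^2$. Density and Fatou's lemma extend this bound to $H^1_0(J)$. The converse is Proposition \ref{pr:sufficient} (i).

(ii) The lower bounds on $\tau_{\rm cut}$ and $\tau_{\rm free}$ follow from Proposition \ref{pr:sufficient}, and $\tau_{\rm free}\le\tau_{\rm cut}$ by definition. If $x$ is a minimizer on $[t-T,t+T]$, then \eqref{eq:local} shows that \eqref{eq:tid} holds with $cT$ in place of $T$, for a small constant $c\le1/4$. Hence $\tau_{\rm tid}(t)\ge c\,\tau_{\rm cut}(t)$.
\end{proof}

\begin{remark}
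The tidal time does not depend on the dimension of the ambient space. Therefore a planar minimizer on $[t-T,t+T]$ is, on $[t-cT,t+cT]$, a minimizer among paths in $(\R^{d'})^N$ for every $d'\ge2$. If its energy is nonnegative, it is also a free time minimizer on that interval.
\end{remark}

\begin{theorem}\label{th:pointwise}
Let $x$ be a minimizer on $J$ with energy $h$. Let $t$ be an interior point of $J$ and set $T=\delta_J(t)$.
\begin{enumerate}
\item[(i)] For every $e\in\EE$,
\[
T\le C\Bigl(r_e(t)^{1+\alpha/2}+\min\bigl\{|\dot x_e(t)|,\sqrt{h_+}\bigr\}\,r_e(t)^{1+\alpha}\Bigr).
\]
\item[(ii)] For all $s,s'\in[t-T/4,t+T/4]$,
\[
\|\dot x(s)-\dot x(s')\|\le C\,T^{-\frac{1+\alpha}{2+\alpha}}\,|s-s'|^{\frac1{2+\alpha}} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Both inequalities are invariant under scaling. After restricting $x$, we may thus assume that $t=0$ and $J=[-4,4]$. The equations of motion give $\|\ddot x\|\le C\Theta(x)^{(1+\alpha)/(2+\alpha)}$. Hence (ii) follows from Proposition \ref{pr:key} and H\"older's inequality.

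By (ii) we have $\|\dot x(0)-v_{[-1,1]}\|\le C$, and by Lemma \ref{le:campanato} (ii) we have $\|v_{[-1,1]}-v_J\|\le C$. Therefore $V_e\le|\dot x_e(0)|+C$. Next, by Lemma \ref{le:campanato} (i),
\[
8h=\int_J\Bigl(\frac12\|\dot x\|^2-U(x)\Bigr)dt\ge4\|v_J\|^2-C ,
\]
and so $V_e\le C(1+\sqrt{h_+})$. The second assertion of Proposition \ref{pr:key} now gives
\[
r_e(0)^{1+\alpha}\Bigl(1+\min\bigl\{|\dot x_e(0)|,\sqrt{h_+}\bigr\}\Bigr)\ge c .
\]
If $r_e(0)\le1$, this implies (i) because $r_e(0)^{1+\alpha}\le r_e(0)^{1+\alpha/2}$. If $r_e(0)>1$, then (i) holds with $C=4$.
\end{proof}

\begin{remark}
Theorem \ref{th:pointwise} is optimal for every $N$, $d$, $\alpha$ and all masses.
\begin{enumerate}
\item[(i)] A short arc of a zero energy motion is a minimizer by Proposition \ref{pr:sufficient}. For its scaled copies, the second term in Theorem \ref{th:pointwise} (i) vanishes and the first one is comparable to $T$. For the minimizers of Proposition \ref{pr:example}, at $t=0$, the first term tends to $0$ and the second one is comparable to $T=1$.
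\item[(ii)] By Proposition \ref{pr:example} (ii), no estimate like Theorem \ref{th:pointwise} (ii) holds with a H\"older exponent larger than $1/(2+\alpha)$.
\end{enumerate}
\end{remark}

Our last result concerns two minimizers. Given $J=[a,b]$ and $z,z'\in X$, let $\mathcal S_J(z,z')$ be the infimum of $\A_J$ over the paths from $z$ to $z'$. We consider minimizers $x,y$ on $J$ such that
\begin{equation}\label{eq:monotone}
\A_J(x)+\A_J(y)\le\mathcal S_J\bigl(x(a),y(b)\bigr)+\mathcal S_J\bigl(y(a),x(b)\bigr).
\end{equation}
This holds when $x$ and $y$ are calibrated by the same subsolution of the Hamilton--Jacobi equation. It is also the monotonicity condition of optimal transport for the cost $\mathcal S_J$. The exchange of endpoints in the proof below is Mather's (\cite{Mather}, see also \cite[Chapter 8]{Villani}). Proposition \ref{pr:key} and a Gaussian average replace the bound on the second derivatives of the Lagrangian which is used there.

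\begin{theorem}\label{th:graph}
If two minimizers $x,y$ on $J=[a,b]$ satisfy \eqref{eq:monotone}, then
\[
\|\dot x(t)-\dot y(t)\|\le\frac{C}{\delta_J(t)}\,\|x(t)-y(t)\|\qquad\forall t\in(a,b).
\]
\end{theorem}

\begin{proof}
By scaling we may assume $t=0$ and $\delta_J(0)=4$. Let $\varphi(s)=(1-|s|)_+$ and $w=\frac12(y(0)-x(0))$, and let $k\in X$. By \eqref{eq:pair}, we may choose $\sigma=C(\|w\|+\|k\|)$ in such a way that the four vectors $\zeta=\pm w\pm k$ satisfy $\|\zeta\|\le\sigma$ and $|\zeta_e|\le\sigma$ for all $e$. For these vectors we set
\[
x^\zeta=x+\varphi\,(\zeta+\sigma\xi),\qquad y^\zeta=y+\varphi\,(\zeta+\sigma\xi).
\]
By Lemma \ref{le:gauss} (ii),
\[
\E U(x^\zeta)\le U(x)+\varphi\langle\nabla U(x),\zeta\rangle+C\sigma^2\varphi^2\Theta(x)\quad\text{on }[-1,1].
\]
The terms of $\E\bigl[\frac12\|\dot x^\zeta\|^2+U(x^\zeta)\bigr]$ which are linear in $\zeta$ thus add up to the derivative of $\varphi\langle\dot x,\zeta\rangle$. Using Proposition \ref{pr:key}, we obtain
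\begin{align*}
\E\A_{[a,0]}(x^\zeta)&\le\A_{[a,0]}(x)+\langle\dot x(0),\zeta\rangle+C\sigma^2,\\
\E\A_{[0,b]}(x^\zeta)&\le\A_{[0,b]}(x)-\langle\dot x(0),\zeta\rangle+C\sigma^2 .
\end{align*}
The same bounds hold for $y$.

The path equal to $x^{w+k}$ on $[a,0]$ and to $y^{-w+k}$ on $[0,b]$ is continuous, and it joins $x(a)$ to $y(b)$. The path equal to $y^{-w-k}$ on $[a,0]$ and to $x^{w-k}$ on $[0,b]$ is continuous, and it joins $y(a)$ to $x(b)$. We insert these two paths in \eqref{eq:monotone} and take expectations. The terms linear in $w$ cancel, and for some constant $C_1$ we are left with
\[
0\le2\langle\dot x(0)-\dot y(0),k\rangle+C_1\bigl(\|w\|^2+\|k\|^2\bigr).
\]
The choice $k=(\dot y(0)-\dot x(0))/C_1$ gives $\|\dot x(0)-\dot y(0)\|\le C_1\|w\|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} R. Assouline and M. Mazzucchelli, \emph{Absence of free-time minimizers for $N$-body problems and a splitting theorem}, arXiv:2610.00959 (2026).

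\bibitem{BT} V. Barutello and S. Terracini, \emph{Action minimizing orbits in the $n$-body problem with simple choreography constraint}, Nonlinearity 17 (2004), 2015--2039.

\bibitem{BM} J. M. Burgos and E. Maderna, \emph{Geodesic rays of the $N$-body problem}, Arch. Ration. Mech. Anal. 243 (2022), 807--827.

\bibitem{ChenYu} K.-C. Chen and G. Yu, \emph{Marchal-type lemmas for the restricted $(N+1)$-body problem with their applications}, arXiv:2610.22849 (2026).

\bibitem{Chenciner} A. Chenciner, \emph{Action minimizing solutions of the Newtonian $n$-body problem: from homology to symmetry}, Proceedings of the ICM (Beijing, 2002), Vol. III, 279--294.

\bibitem{CF} A. Chenciner and J. F\'ejoz, \emph{Unchained polygons and the $N$-body problem}, Regul. Chaotic Dyn. 14 (2009), 64--115.

\bibitem{dLM} A. da Luz and E. Maderna, \emph{On the free time minimizers of the Newtonian $N$-body problem}, Math. Proc. Cambridge Philos. Soc. 156 (2014), 209--227.

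\bibitem{FT} D. L. Ferrario and S. Terracini, \emph{On the existence of collisionless equivariant minimizers for the classical $n$-body problem}, Invent. Math. 155 (2004), 305--362.

\bibitem{Landkof} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{Maderna} E. Maderna, \emph{On weak KAM theory for $N$-body problems}, Ergodic Theory Dynam. Systems 32 (2012), 1019--1041.

\bibitem{MV} E. Maderna and A. Venturelli, \emph{Viscosity solutions and hyperbolic motions: a new PDE method for the $N$-body problem}, Ann. of Math. 192 (2020), 499--550.

\bibitem{Marchal} C. Marchal, \emph{How the method of minimization of action avoids singularities}, Celestial Mech. Dynam. Astronom. 83 (2002), 325--353.

\bibitem{Mather} J. N. Mather, \emph{Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. 207 (1991), 169--207.

\bibitem{Montgomery} R. Montgomery, \emph{Metric cones, $N$-body collisions, and Marchal's lemma}, arXiv:1804.03059 (2018).

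\bibitem{PT} D. Polimeni and S. Terracini, \emph{On the existence of minimal expansive solutions to the $N$-body problem}, Invent. Math. 238 (2024), 585--635.

\bibitem{Villani} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}

\end{document}
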